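\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\wh}{\widehat}
\newenvironment{clmproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamond$}}
{\end{proof}}

\begin{document}

\title{Gasch\"utz varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated congruence modular variety of finite type is shown
to be finitely based if it has ``local centrality'' and the
``Gasch\"utz property''. This is a common generalization of the finite
basis theorems of Oates--Powell, Kruse--L'vov, and Baker.
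\end{abstract}

\maketitle

\section{Introduction}

This paper isolates two commutator properties that together force a
finite algebra in a congruence modular variety to be finitely based.
The motivation is the problem, raised in the closing chapter of
\cite{BS}, of finding a common generalization of three classical
theorems. These say that a finite algebra of finite type is finitely
based if it is a group \cite{OP}, if it is an associative ring
\cite{Kruse,Lvov}, or if it generates a congruence distributive variety
\cite{Baker}.

In all three cases the variety is congruence modular, and it was once
hoped that this is the explanation \cite{Mac}. However, Polin's finite
nonassociative ring \cite{Polin} and Bryant's finite pointed group
\cite{Bryant} are not finitely based. The general theorems known for
modular varieties do not unite the three cases either. McKenzie's
theorem on residually small varieties \cite{McK}, like its extension in
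\cite{KSW}, contains Baker's theorem but applies to no nonabelian
nilpotent group. The theorem of Freese and Vaughan-Lee
\cite[Chapter~14]{FM} applies only to nilpotent algebras.
See \cite{Dr} for a recent survey of the results on groups and rings.

All algebras in this paper have finite type and lie in congruence
modular varieties. Recall that a congruence $\alpha$ is {\bf nilpotent}
if some iterated commutator
$[\alpha,[\alpha,\ldots,[\alpha,\alpha]\ldots]]$ is $0$, and is
{\bf supernilpotent} if some higher commutator $[\alpha,\ldots,\alpha]$
in the sense of \cite{Bul} is $0$. In a finite algebra, a pair of
congruences $\alpha\leq\beta$ is {\bf neutral} if every covering pair
in the interval between them is nonabelian. The algebra is neutral if
the pair $0\leq 1$ is. If $h$ is a surjective homomorphism, then
$h(\alpha)$ denotes the congruence generated by the image of $\alpha$.

Our first property is a familiar one.

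\begin{df}\label{df:local}
A variety $\V$ has {\bf local centrality} if there is a number $k$ with
the following property. Whenever $[\Cg(a,b),\Cg(a',b')]\neq 0$ in a
finite member of $\V$, the same is true in some subalgebra generated by
$a,b,a',b'$ and at most $k$ further elements.
\end{df}

For a locally finite variety this is equivalent, by compactness, to the
first-order definability of the relation $[\Cg(x,y),\Cg(z,w)]=0$. Such
definability is a key step in \cite{McK} and \cite{KSW}.

The second property is modeled on a theorem of Gasch\"utz \cite{Gas}: a
normal subgroup of a finite group is nilpotent if it is nilpotent modulo
the Frattini subgroup. Call a congruence $\varphi$ of a finite algebra
{\bf Frattini} if no proper subalgebra meets every $\varphi$-class.
Call a congruence $\delta$ of a finite algebra $\m B\in\V$ {\bf small}
if $\delta\leq h(\varphi)$ for some surjection $h\colon\m D\to\m B$ from
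a finite member of $\V$ and some Frattini congruence $\varphi$ of $\m D$.
In a congruence permutable variety images of Frattini congruences are
Frattini, so there the two notions coincide.

\begin{df}\label{df:gas}
A variety $\V$ has the {\bf Gasch\"utz property} if the following holds
in each of its finite members. Whenever $\delta\leq\alpha$, $\delta$ is
small, and $\alpha/\delta$ is nilpotent, we have
$\alpha=\delta\vee\sigma$ for some supernilpotent congruence $\sigma$.
\end{df}

Here is the main result.

\begin{thm}\label{main}
A finitely generated congruence modular variety of finite type that has
local centrality and the Gasch\"utz property is finitely based.
\end{thm}

The Gasch\"utz property has a strong consequence on its own.

\begin{thm}\label{relative}
Let $\V$ be a finitely generated congruence modular variety of finite
type with the Gasch\"utz property. There is a number $n$ such that a
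member of $\V$ belongs to a subvariety $\mathcal U$ whenever all of its
$n$-generated subalgebras do. Hence $\V$ has finitely many subvarieties,
each finitely based relative to $\V$.
\end{thm}

None of the three classical theorems is used in the proofs. We now
derive them.

\begin{cor}[Oates--Powell]\label{groups}
Every finite group is finitely based.
\end{cor}

\begin{proof}
The normal closures of two elements commute if and only if the first
element commutes with every conjugate of the second. Thus local
centrality holds with $k=1$. By Gasch\"utz's theorem, for the second
property it suffices to show that the congruence of a nilpotent normal
subgroup $K$ of a finite group $G$ is supernilpotent. A polynomial of
$G$, restricted to a product of cosets of $K$, is a constant times a
product of constants from $K$ and $G$-conjugates of variables ranging
over $K$, and their inverses. So the assertion reduces to the
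supernilpotence of the finite nilpotent group $K$, for which see
\cite{AM}.
\end{proof}

\begin{cor}\label{sbn}
Let $\m A$ be a finite algebra of finite type in a congruence modular
variety. If every subalgebra $\m B\leq\m A$ has a supernilpotent
congruence $\rho$ such that $\m B/\rho$ is neutral, then $\m A$ is
finitely based.
\end{cor}

\begin{proof}
The existence of such a congruence $\rho$ is inherited by quotients and
by finite subdirect products (see the start of Section~\ref{cubes}).
So every finite member of the variety $\V$ generated by $\m A$ has one.
If $\alpha/\delta$ is nilpotent, then the pair
$\delta\vee\rho\leq\alpha\vee\rho$ is both solvable and neutral. Hence
$\alpha\leq\delta\vee\rho$, and $\alpha=\delta\vee(\alpha\wedge\rho)$ by
modularity. This proves the Gasch\"utz property.

Let $\V^+$ consist of all expansions of members of $\V$ by four
constants $a,b,a',b'$. This variety is generated by the product of all
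such expansions of $\m A$. Constants do not affect congruences or
commutators, so the argument just given shows that $\V^+$ has the
Gasch\"utz property. The members of $\V^+$ in which
$[\Cg(a,b),\Cg(a',b')]=0$ form a subvariety. Theorem~\ref{relative},
applied to this subvariety, says that $\V$ has local centrality. Now
apply Theorem~\ref{main}.
\end{proof}

Baker's theorem is the case $\rho=0$ of Corollary~\ref{sbn}. The
Kruse--L'vov theorem is the case where $\rho$ comes from the Jacobson
radical $J$. Indeed, a finite semisimple ring is neutral, and if $J^c=0$
then ring polynomials have degree less than $c$ on products of cosets of
$J$, so $\rho$ is supernilpotent. The Freese--Vaughan-Lee theorem is the
case $\rho=1$, since the algebras in that theorem are supernilpotent
\cite{AM}.

The corollary also covers algebras outside the scope of all these
theorems. For example, equip $\{0,1\}\times\mathbb Z_4$ with the
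operations
\begin{align*}
e\bigl((u_0,x_0),\ldots,(u_3,x_3)\bigr)
 &=(\mathrm{maj}(u_1,u_2,u_3),\;x_1-x_0+x_2),\\
(u,x)\cdot(v,y)&=(uv,\;2xy+uv).
\end{align*}
The variety generated is modular, because $e$ is an edge operation
\cite{BIMMVW}. The kernel of the first projection is supernilpotent, and
the quotient has a majority term, so Corollary~\ref{sbn} applies. The
variety is not congruence permutable, since the operations of the
quotient are monotone. It is not residually small, since the kernel is
nilpotent and nonabelian \cite[Chapter~10]{FM}.

Pointed groups have local centrality, so Bryant's example shows that the
Gasch\"utz property cannot be dropped from Theorem~\ref{main}. We do not
know whether local centrality can be dropped. We do not recover the
theorem of \cite{BO} on Lie rings. Nor do we recover all of McKenzie's
theorem, since the symmetric group $S_3$ with all elements named
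generates a residually small variety without the Gasch\"utz property.

The idea of playing the Frattini subgroup against the vanishing of long
commutators comes from \cite{OP,KN}. Frattini congruences were brought
to bear on critical algebras in \cite{KV}. Our varieties need not be
permutable, and we do not work with critical algebras. Instead we measure
the failure of an identity by a function with values in an abelian
group. We show that its iterated differences vanish in suitable
directions, and deduce that it is nonzero on a subalgebra with few
generators.

\section{Flat cubes}\label{cubes}

Fix a congruence modular variety, with Day terms $m_l$ and a difference
term $p$. Thus $p(x,x,y)=y$, and $p(x,y,y)=x$ whenever $(x,y)$ lies in an
abelian congruence. We use the basic theory of the binary commutator
\cite{FM} freely. The higher commutator is monotone, symmetric, additive
in each argument, and preserved by surjective homomorphisms, and it can
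only grow when an argument is deleted \cite{Mo1}. It follows that the
join of two supernilpotent congruences is supernilpotent.
Supernilpotent congruences are nilpotent \cite{Mo2}.

We also need the following fact about finite algebras.
\begin{enumerate}
\item[$(*)$] If the pairs $\alpha_1\leq\beta_1$ and
$\alpha_2\leq\beta_2$ are both abelian, or both neutral, then so is
$\alpha_1\wedge\alpha_2\leq\beta_1\wedge\beta_2$.
\end{enumerate}
The abelian case is clear. In the neutral case, each step of the chain
$\alpha_1\wedge\alpha_2\leq\alpha_1\wedge\beta_2\leq\beta_1\wedge\beta_2$
is perspective with a subinterval of one of the given intervals. Now use
the Jordan--H\"older theorem and the fact that perspectivity preserves
abelianness.

Let $T$ be a finite set of {\bf directions}. A {\bf $T$-cube} over an
algebra $\m C$ is a function $c\colon\{0,1\}^T\to C$. An {\bf $i$-edge}
of $c$ is a pair $(c(v),c(v'))$ where $v_i=0$, $v'_i=1$, and $v,v'$ agree
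elsewhere. It is the {\bf top} $i$-edge if $v'=(1,\ldots,1)$, and it is
{\bf trivial} if $c(v)=c(v')$. For $U\subseteq T$, a {\bf $U$-face} of
$c$ is obtained by fixing the coordinates outside $U$. Write
$c^{i:=\varepsilon}$ for the $T$-cube obtained by substituting
$\varepsilon\in\{0,1\}$ for $v_i$.

A {\bf cube tolerance} is a subalgebra $E$ of the algebra of $T$-cubes
that contains the constant cubes and is closed under these substitutions
and the reflections $v_i\mapsto 1-v_i$. For each $i$, regarding a cube as
the pair of its faces $v_i=0$ and $v_i=1$ turns $E$ into a tolerance on
an algebra of $(T\setminus\{i\})$-cubes. If all these tolerances are
transitive, then $E$ is a {\bf cube congruence}. These are Moorhead's
higher dimensional tolerances and congruences \cite{Mo2}. We refer to an
application of transitivity as {\bf gluing}. The transitive closure of a
cube tolerance in one direction is again a cube tolerance, and repeating
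this operation produces the cube congruence that $E$ generates.

The $U$-faces of a cube tolerance (congruence) $E$ form a cube tolerance
(congruence) $E|_U$. Each of them belongs to $E$ when regarded as a
$T$-cube that does not depend on the other directions.

Given congruences $\theta_i$ $(i\in T)$, a {\bf line} is a cube that
depends on only one direction $i$ and has its $i$-edges in $\theta_i$.
Let $M(\bar\theta)$ be the subalgebra generated by the lines, and let
$\Delta(\bar\theta)$ be the cube congruence that it generates. All
$i$-edges of $\Delta(\bar\theta)$ lie in $\theta_i$, and
$\Delta(\bar\theta)|_U=\Delta(\theta_i:i\in U)$.

\begin{df}
A cube tolerance is {\bf flat in direction $i$} if each of its members
whose non-top $i$-edges are trivial has a trivial top $i$-edge.
\end{df}

By the definition of the higher commutator,
$[\theta_1,\ldots,\theta_d]=0$ exactly when $M(\bar\theta)$ is flat in
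direction $d$. Note that if $E|_U$ is flat in direction $i\in U$, then so
is $E$.

The first lemma is Moorhead's rotation argument \cite{Mo1}, in the form
that we need.

\begin{lm}\label{rotate}
Let $T=\{j_1,\ldots,j_d\}$. There is a set of maps $R$ on $T$-cubes, each
built from substitutions and term operations, such that for every cube
$c$:
\begin{enumerate}
\item all non-top $j_d$-edges of each $R(c)$ are trivial;
\item if all non-top $j_1$-edges of $c$ lie in a congruence $\delta$,
then the top $j_1$-edge of $c$ lies in $\delta$ if and only if the top
$j_d$-edge of every $R(c)$ lies in $\delta$.
\end{enumerate}
\end{lm}

\begin{proof}
By \cite[Lemma~2.3]{FM}, if $(y,u)\in\delta$, then $(x,z)\in\delta$ if
and only if $(m_l(x,y,u,z),m_l(x,x,z,z))\in\delta$ for all $l$.
For $j=j_s$ and $j'=j_{s+1}$ put
\[
R_{s,l}(c)=m_l\bigl(c^{j:=0,\,j':=1},\;c^{j:=0},\;c,\;c^{j':=1}\bigr).
\]
Consider a $\{j,j'\}$-face of $c$ whose $j$-edges are $(y,u)$ at
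$v_{j'}=0$ and $(x,z)$ at $v_{j'}=1$. The corresponding face of
$R_{s,l}(c)$ has the $j'$-edge $(x,x)$ at $v_j=0$ and the $j'$-edge
$(m_l(x,y,u,z),m_l(x,x,z,z))$ at $v_j=1$. The latter is trivial if both
$j$-edges were trivial.

Let $R$ range over the composites $R_{d-1,l_{d-1}}\cdots R_{1,l_1}$. By
induction, after $s$ steps every $j_{s+1}$-edge on which one of
$v_{j_1},\ldots,v_{j_s}$ is $0$ is trivial. This gives (1). Applying the
quoted lemma at each step gives (2).
\end{proof}

The next lemma is proved in \cite{Mo3} for $M(\bar\theta)$.

\begin{lm}\label{closure}
If a cube tolerance $E$ is flat in one direction, then $E$ and the cube
congruence it generates are flat in all directions.
\end{lm}

\begin{proof}
Suppose that $E$ is flat in direction $i$, and let $j\neq i$. Apply
Lemma~\ref{rotate} with $j_1=j$, $j_d=i$ and $\delta=0$. Since the maps
$R$ preserve $E$, we find that $E$ is flat in direction $j$.

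Regard $E$ as a tolerance in direction $i$. Let $\eta$ be the congruence
that identifies two faces when they agree off the top vertex. Flatness
says that $E\cap\eta$ is equality. In a congruence modular variety,
transitive closure commutes with the intersection of two tolerances
\cite{CHL}. Hence the transitive closure of $E$ in direction $i$ is flat
in direction $i$, and therefore in all directions. Now iterate.
\end{proof}

From now on we simply say {\bf flat}. Let $E_e(\bar\theta)$ be the cube
congruence generated by all cubes that depend on at most $e$ directions
and have their $i$-edges in $\theta_i$ for every $i$.

\begin{lm}\label{lowdegree}
Let $t\geq 2$ and $|T|=t^2$. If $[\theta_i:i\in U]=0$ for every
$t$-element set $U\subseteq T$, then $E_t(\bar\theta)$ is flat.
\end{lm}

\begin{proof}
Let $\mathcal I=(I_1,I_2,\ldots)$ be a finite list of subsets of $T$ of
size at most $t$. Let $E(\mathcal I)$ be the subalgebra generated by the
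constants and the cubes that depend only on the directions in some $I_l$
and have their $i$-edges in $\theta_i$ for every $i$. This is a cube
tolerance. By Lemma~\ref{closure} it suffices to show that it is flat,
which we do by induction on $\sum|I_l|$.

If some direction lies in no $I_l$, then all edges in that direction are
trivial, and we are done. If the $I_l$ partition $T$, then at least $t$
of them are nonempty. Form $U$ by choosing one direction from each of $t$
such sets. Then $E(\mathcal I)|_U\subseteq M(\theta_i:i\in U)$, which is
flat.

In the remaining case we may assume that $j\in I_1\cap I_2$. Obtain
$\mathcal I'$ by deleting $j$ from every $I_l$ with $l\neq1$, and
$\mathcal I''$ by deleting $j$ from $I_1$. Let
$c=(c_0,c_1)\in E(\mathcal I)$, written as a pair of faces in direction
$j$. Express $c$ as a term applied to generators. Let $c'$ be the face
obtained by setting $v_j=1$ in the generators assigned to $I_1$ and
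$v_j=0$ in the others. Then $(c_0,c')\in E(\mathcal I')$ and
$(c',c_1)\in E(\mathcal I'')$, and these two cube tolerances are flat by
induction.

Apply Lemma~\ref{rotate} to the directions other than $j$, with first
direction $i$ and last direction $i'$. Suppose that the non-top $i$-edges
of $c$ are trivial. Then all $i$-edges of $c_0$ are trivial, so all
$i'$-edges of each $R(c_0)$ are trivial. Since
$(R(c_0),R(c'))\in E(\mathcal I')$, part (1) of the lemma and flatness
show that all $i'$-edges of $R(c')$ are trivial. The same argument in
$E(\mathcal I'')$ shows this for $R(c_1)$. By part (2), the top $i$-edge
of $c_1$, which is that of $c$, is trivial.
\end{proof}

\begin{lm}\label{generate}
Let $E$ be a cube congruence such that $E|_U$ is flat whenever $|U|>e$.
Then $E$ is generated, as a cube congruence, by those of its members that
depend on at most $e$ directions.
\end{lm}

\begin{proof}
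Let $T=\{1,\ldots,d\}$, and induct on $d$. We may assume that $d>e$. Let
$E'\subseteq E$ be the cube congruence generated by the members in
question. By induction, $E'$ contains every member of $E$ that is
independent of some direction. Hence, in direction $d$, both $E$ and $E'$
are congruences on the same algebra of faces.

For $i<d$ let $\omega_i$ be the congruence on this algebra that
identifies faces agreeing where $v_i=0$. Put
$\Omega_i=\omega_1\wedge\cdots\wedge\omega_i$ and $\Omega_0=1$. If
$(b,b')\in E\wedge\Omega_{i-1}$, then
$(b^{i:=0},b'^{\,i:=0})\in E'\wedge\Omega_{i-1}$, and these faces are
$\omega_i$-related to $b$ and $b'$ respectively. Thus
$E\wedge\Omega_{i-1}\leq(E'\wedge\Omega_{i-1})\vee\omega_i$. By
modularity,
\[
E\wedge\Omega_{i-1}=(E'\wedge\Omega_{i-1})\vee(E\wedge\Omega_i).
\]
Flatness says that $E\wedge\Omega_{d-1}=0$, so $E=E'$.
\end{proof}

A congruence $\gamma$ of $\m C$ gives rise to two congruences of the
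algebra $\Delta(\theta_1,\ldots,\theta_j)$. Let $\wh\gamma$ relate two
cubes if they are $\gamma$-related at every vertex. Let $\gamma^\Delta$
be generated by the pairs of $\gamma$-related constant cubes. The map
$\gamma\mapsto\gamma^\Delta$ preserves joins. Every pair in
$\gamma^\Delta$ is a cube of $\Delta(\theta_1,\ldots,\theta_j,\gamma)$.

\begin{lm}\label{vertexwise}
$\wh\gamma=\gamma^\Delta\vee
(\gamma\wedge\theta_1)^{\wedge}\vee\cdots\vee
(\gamma\wedge\theta_j)^{\wedge}$,
where $(\gamma\wedge\theta_i)^\wedge$ means
$\wh{\gamma\wedge\theta_i}$.
\end{lm}

\begin{proof}
Let $\omega_i$ identify cubes that agree on the face
$v_{i+1}=\cdots=v_j=0$. In particular $\omega_j=0$. We have
$\gamma^\Delta\leq\wh\gamma\leq\gamma^\Delta\vee\omega_0$, so
$\wh\gamma=\gamma^\Delta\vee(\wh\gamma\wedge\omega_0)$ by modularity.

Let $(c,c')\in\wh\gamma\wedge\omega_{i-1}$, and obtain $b,b'$ from $c,c'$
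by substituting $0$ for $v_{i+1},\ldots,v_j$. Then $b$ and $b'$ agree
where $v_i=0$, so they are $(\gamma\wedge\theta_i)$-related at every
vertex. They are $\omega_i$-related to $c$ and $c'$ respectively. Using
modularity again,
\[
\wh\gamma\wedge\omega_{i-1}\leq
(\gamma\wedge\theta_i)^\wedge\vee(\wh\gamma\wedge\omega_i).
\]
Combine these inequalities for $i=1,\ldots,j$.
\end{proof}

\section{Sparse families}\label{sparse}

For the rest of the paper, $\m A$ is a finite algebra of size $q$ that
generates a congruence modular variety $\V$ with the Gasch\"utz property.
We use the notation
\[
\langle\theta_1,\ldots,\theta_w\rangle(\gamma)
=[\theta_1,[\theta_2,\ldots,[\theta_w,\gamma]\ldots]].
\]
The first lemma is standard (cf.\ \cite[Chapter~10]{FM}).

\begin{lm}\label{pigeon}
Let $\m C\in\V$ be finite, let $x_0,\ldots,x_q\in C$, and let
$\theta_1,\ldots,\theta_w$ list the congruences $\Cg(x_i,x_j)$ with
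$i<j$. Then $\langle\theta_1,\ldots,\theta_w\rangle(1)=0$. Hence the
centralizer of any covering pair of congruences of $\m C$ has at most $q$
classes.
\end{lm}

\begin{proof}
The first statement is preserved by surjective homomorphisms. It holds in
subalgebras of powers of $\m A$, where $\bigwedge\theta_l=0$ by the
pigeonhole principle. If $\delta\prec\gamma$ and the $x_i$ were pairwise
incongruent modulo $(\delta:\gamma)$, then we would have
$[\theta_l,\gamma]\vee\delta=\gamma$ for all $l$. This would give
$\langle\theta_1,\ldots,\theta_w\rangle(\gamma)\not\leq\delta$.
\end{proof}

\begin{df}
A family of congruences $(\theta_i)$ is {\bf sparse} if, for any distinct
indices $i_0,\ldots,i_q$, some iterate of the map
$\langle\theta_{i_0},\ldots,\theta_{i_q}\rangle$ sends $1$ to $0$.
\end{df}

Sparseness is inherited by subfamilies, by restrictions to subalgebras,
and by images under surjective homomorphisms. In a finite algebra it is
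equivalent to the statement that each covering pair is centralized by
$\theta_i$ for all but at most $q$ indices $i$. Indeed, under this
condition each of the maps moves every nonzero term of a maximal chain
of congruences at least one step down. The converse follows as in the
last proof.

Call $\beta$ {\bf perfect} if $[\beta,\beta]=\beta$. A perfect join
irreducible congruence $\beta$ is join prime. For, if
$\beta\leq\gamma\vee\delta$, then
$\beta=[\beta,\beta]\leq(\beta\wedge\gamma)\vee(\beta\wedge\delta)$.

\begin{lm}\label{twokinds}
In a finite member of $\V$, every family of nilpotent congruences is
sparse, and so is every family of distinct perfect join irreducible
congruences.
\end{lm}

\begin{proof}
The first statement is immediate. For the second, let $\zeta$ be the
centralizer of a covering pair. By Lemma~\ref{pigeon} there is a chain
$\zeta=\zeta_0\prec\cdots\prec\zeta_l=1$ with $l<q$. To each member
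$\beta\not\leq\zeta$ of the family assign the least $i$ with
$\beta\leq\zeta_i$. If $\beta$ and $\beta'$ receive the same $i$, then
$\beta\leq\zeta_{i-1}\vee\beta'$, so $\beta\leq\beta'$. By symmetry
$\beta=\beta'$. Thus fewer than $q$ members fail to lie below $\zeta$.
\end{proof}

The Gasch\"utz property enters only through the next lemma.

\begin{lm}\label{lift}
Let $\beta$ be a join irreducible congruence of a finite member of $\V$.
If $\beta$ is not perfect, and is nilpotent modulo a small congruence
$\delta$, then $\beta$ is supernilpotent.
\end{lm}

\begin{proof}
Let $\beta_*$ be the lower cover of $\beta$. Since
$[\beta,\beta]\leq\beta_*$, the congruence $\beta$ is nilpotent modulo
the small congruence $\delta\wedge\beta_*$. Hence
$\beta=(\delta\wedge\beta_*)\vee\sigma$ with $\sigma$ supernilpotent, and
join irreducibility forces $\beta=\sigma$.
\end{proof}

\begin{lm}\label{vanish}
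There is a number $t\geq2$ such that $[\theta_1,\ldots,\theta_t]=0$ for
every sparse family $\theta_1,\ldots,\theta_t$ on a finite algebra
$\m C\in\V$.
\end{lm}

\begin{proof}
Choose $k\geq2$ so that, in every subalgebra of $\m A$, the $k$-ary
commutator of the largest supernilpotent congruence is $0$. Put
$t=q^2+k$.

Choose a surjection $\pi\colon\m D\to\m C$, where $\m D$ is a finite
subalgebra of a power of $\m A$ of least possible size. The kernel
$\varphi$ of $\pi$ is then Frattini. Each $\theta_j$ is the image of a
join of join irreducible congruences
$\beta_j\leq\pi^{-1}(\theta_j)$ with $\beta_j\not\leq\varphi$. So it
suffices to show that $[\beta_1,\ldots,\beta_t]=0$ for every choice of
such congruences. This may be checked one coordinate at a time. Let
$h\colon\m D\to\m B\leq\m A$ be a surjective coordinate projection, with
kernel $\eta$.

The algebra $\m D/(\varphi\vee\eta)$ is an image of $\m C$ of size at
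most $q$. A maximal chain of its congruences has fewer than $q$ steps. By
sparseness, for all but at most $q^2$ indices $j$ the image of $\beta_j$
centralizes all these steps. For such $j$, $\beta_j$ is nilpotent modulo
$\varphi\vee\eta$. We claim that $h(\beta_j)$ is then supernilpotent.

We may assume that $\beta_j\not\leq\eta$. If $\beta_j$ were perfect, it
would lie below $\varphi\vee\eta$, contrary to join primality. So
$\beta_j$ is not perfect. The interval from $\beta_j\wedge\eta$ to
$\beta_j$ is perspective with the interval from $\eta$ to
$\beta_j\vee\eta$. Hence $h(\beta_j)$ is join irreducible and not
perfect. It is nilpotent modulo the small congruence $h(\varphi)$, so
Lemma~\ref{lift} proves the claim.

Thus at least $k$ of the $h(\beta_j)$ are supernilpotent, and
$[h(\beta_1),\ldots,h(\beta_t)]=0$.
\end{proof}

Fix this number $t$, and put $d=t^2$.

\section{Tame functions}\label{tame}

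Let $\m C\in\V$ be finite and let $\kappa$ be a congruence of $\m C$. Let
$X\subseteq C^N$ be a class of $\kappa^N$, and let $\Psi$ be a function
from $X$ to an abelian group. For $\gamma\leq\kappa$, call $\Psi$
{\bf $\gamma$-invariant} if it is constant on the $\gamma^N$-classes in
$X$. Invariance under two congruences implies invariance under their
join. If $x$ is an $N$-tuple of cubes with $x(v)\in X$ for every vertex
$v$, put
\[
\partial\Psi(x)=\sum_v(-1)^{|v|}\,\Psi(x(v)),
\]
where $|v|$ is the number of $1$'s in $v$.

\begin{df}
$\Psi$ is {\bf tame} if $\partial\Psi(x)=0$ whenever
$\theta_1,\ldots,\theta_d$ is a sparse family of congruences on a
subalgebra of $\m C$, all contained in $\kappa$, and
$x\in\Delta(\bar\theta)^N$ has its values in $X$.
\end{df}

Sums and differences of tame functions are tame. Tameness is also
preserved by composition with a homomorphism $\m C'\to\m C$ that maps
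$\kappa'$ into $\kappa$ and a class $X'$ into $X$. In particular, it is
preserved when we pass to a subalgebra or to a finer congruence.

\begin{lm}\label{localize}
For every $u$ there is a number $n(u)$, independent of $N$, with the
following property. Suppose that $\m C$ is a finite subalgebra of a power
of $\m A$, that $\kappa$ has at most $u$ classes, and that $\Psi$ is tame
and not identically zero. Then $\Psi(x)\neq0$ for some $x\in X$ whose
entries lie in an $n(u)$-generated subalgebra of $\m C$.
\end{lm}

\begin{proof}
Say that $\Psi$ has {\bf depth} at most $\ell$ if there is a chain of
congruences $\lambda_0\leq\cdots\leq\lambda_\ell=\kappa$ such that $\Psi$
is $\lambda_0$-invariant and each step is abelian or neutral.

The depth is always at most $2q$. To see this, take a maximal chain of
congruences in each coordinate image of $\m C$. Repeat terms to obtain a
chain of $2q$ steps that are alternately abelian and neutral. Pull these
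chains back to $\m C$, intersect them term by term, and intersect with
$\kappa$. By $(*)$ the result is a chain of the required kind with
$\lambda_0=0$.

It therefore suffices to find a bound $n(u,\ell)$ for functions of depth
at most $\ell$. We induct on $\ell$, for all $u$ at once. If $\ell=0$,
then $\Psi$ is constant, and we may take the entries of $x$ from a
transversal of $\kappa$.

Let $\ell>0$. Replace $\m C$ by a subalgebra that is minimal for meeting
every $\lambda_0$-class. This does not change $\m C/\lambda_0$, and
$\Psi$ remains nonzero. So we may assume that $\lambda_0$ is Frattini.

We now choose congruences $\theta_1,\theta_2,\ldots$ and
$\kappa=\kappa_0\geq\kappa_1\geq\cdots$ of $\m C$. Given
$\theta_1,\ldots,\theta_j\leq\kappa$, let
$\m C_j=\Delta(\theta_1,\ldots,\theta_j)$. Let $\Psi_j$ be the function
$\partial\Psi$ on the $\wh\kappa^{\,N}$-class of tuples in $C_j^N$ whose
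values lie in $X$. Thus $\m C_0=\m C$ and $\Psi_0=\Psi$.

Suppose that we have reached stage $j$ with $\Psi_j\neq0$. If $\Psi_j$ is
$(\lambda_1\wedge\kappa_j)^\Delta$-invariant, stop. Otherwise choose
$\theta_{j+1}\leq\lambda_1\wedge\kappa_j$ minimal such that $\Psi_j$ is
not $\theta_{j+1}^\Delta$-invariant. Then $\theta_{j+1}$ is join
irreducible and $\Psi_{j+1}\neq0$. Also
$\theta_{j+1}\not\leq\lambda_0$, because $\Psi_j$ is
$\wh{\lambda_0}$-invariant. Choose a coordinate kernel $\eta$ with
$\theta_{j+1}\not\leq\eta$, and put $\kappa_{j+1}=\kappa_j\wedge\eta$.

\begin{clm}\label{stops}
The construction stops at some stage $j<d$.
\end{clm}

\begin{clmproof}
The $\theta_i$ are distinct, since $\theta_i\not\leq\kappa_i$ while all
later terms lie below $\kappa_i$. Suppose that $\lambda_0\leq\lambda_1$
is neutral. The top covering pair of $\theta_i$ is perspective with a
covering pair between $\lambda_0$ and $\lambda_1$, so $\theta_i$ is
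perfect. Suppose instead that $\lambda_0\leq\lambda_1$ is abelian. Then
$[\theta_i,\theta_i]\leq\theta_i\wedge\lambda_0<\theta_i$, so $\theta_i$
is nilpotent by Lemma~\ref{lift}. In either case the family is sparse, by
Lemma~\ref{twokinds}. If we reached stage $d$, tameness would give
$\Psi_d=0$.
\end{clmproof}

\begin{clm}\label{invariant}
At each stage $j$, if $\gamma\leq\lambda_1\wedge\kappa_j$ and $\Psi_j$ is
$\gamma^\Delta$-invariant, then $\Psi_j$ is $\wh\gamma$-invariant.
\end{clm}

\begin{clmproof}
We induct on $j$, the case $j=0$ being trivial. Let $1\leq i\leq j$.
Since $\theta_i\not\leq\kappa_j$, we have
$\gamma\wedge\theta_i<\theta_i$. By the minimality of $\theta_i$, the
function $\Psi_{i-1}$ is $(\gamma\wedge\theta_i)^\Delta$-invariant. By
induction it is $(\gamma\wedge\theta_i)^\wedge$-invariant. Now
$\Psi_j(x)$ is a signed sum of the values of $\Psi_{i-1}$ on the
$\{1,\ldots,i-1\}$-faces of $x$. So $\Psi_j$ is also
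$(\gamma\wedge\theta_i)^\wedge$-invariant. Apply Lemma~\ref{vertexwise}.
\end{clmproof}

Let $j$ be the last stage. The algebra $\m C_j$ is a finite subalgebra of
a power of $\m A$, and its congruence $\wh{\kappa_j}$ has at most
$u'=(uq^d)^{2^d}$ classes. Restrict $\Psi_j$ to a
$\wh{\kappa_j}^{\,N}$-class on which it is not identically zero. The
restriction is tame, being a signed sum of composites of $\Psi$ with the
vertex projections $\m C_j\to\m C$. Consider the chain
\[
(\lambda_1\wedge\kappa_j)^\wedge\leq\cdots\leq
(\lambda_\ell\wedge\kappa_j)^\wedge=\wh{\kappa_j}.
\]
The vertex projections are surjective, so by $(*)$ each step is abelian
or neutral. By Claim~\ref{invariant}, $\Psi_j$ is invariant under the
first term. Hence the restriction has depth at most $\ell-1$.

By induction, $\Psi_j(x)\neq0$ for some $x$ with entries in an
$n(u',\ell-1)$-generated subalgebra of $\m C_j$. Then $\Psi(x(v))\neq0$
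for some vertex $v$, and the entries of $x(v)$ lie in an
$n(u',\ell-1)$-generated subalgebra of $\m C$.
\end{proof}

\section{The finite basis theorem}\label{basis}

Let $\V^{(n)}$ be the variety defined by the $n$-variable identities of
$\V$. It consists of the algebras whose $n$-generated subalgebras lie in
$\V$, and by a theorem of Birkhoff it is finitely based
\cite[Chapter~V]{BS}. We always take $n\geq4$, so that $\V^{(n)}$ is
congruence modular, and we use the difference term $p$ of $\V^{(4)}$. Let
$r\geq2$ bound the arities of the basic operations.

Recall from \cite[Proposition~5.7]{FM} that, for congruences
$\mu\leq\nu$, we have $[\nu,\mu]=0$ if and only if
\begin{equation}\label{gumm}
p(x,y,y)=x\quad\text{and}\quad
p(f(\bar x),f(\bar y),f(\bar z))=f\bigl(\ldots,p(x_i,y_i,z_i),\ldots\bigr)
\end{equation}
for all $(x,y)\in\mu$, all basic operations $f$, and all
$x_i\mathrel{\mu}y_i\mathrel{\nu}z_i$. When this holds, choose a
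representative $o$ of each $\nu$-class $Z$. The $\mu$-class of $o$ is an
abelian group $G_Z$ with zero $o$. For $\mu$-related $x,y\in Z$ put
$x-y=p(x,y,o)\in G_Z$. The following standard facts are consequences of
\eqref{gumm}.
\begin{enumerate}
\item[(i)] $(x-y)+(y-z)=x-z$, and $x-y=0$ if and only if $x=y$.
\item[(ii)] $p(x,y,z)-z=x-y$ whenever $x\mathrel\mu y\mathrel\nu z$.
\item[(iii)] If $f$ is a term and $x_i\mathrel\mu y_i$ for all $i$, then
$f(\bar x)-f(\bar y)=\sum_i f_i(x_i-y_i)$, where the $f_i$ are group
homomorphisms that depend only on $f$ and the $\nu$-classes of the $x_i$.
\end{enumerate}

The next result is the heart of both theorems.

\begin{thm}\label{extension}
The following holds for all sufficiently large $n$. Let
$\m S\in\V^{(n)}$ have an abelian congruence $\mu$ such that $\m S/\mu$
is a finite member of $\V$ and $\nu=(0:\mu)$ has at most $q$ classes. If
an identity holds in $\m S/\mu$ and in every $n$-generated subalgebra of
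$\m S$, then it holds in $\m S$.
\end{thm}

\begin{proof}
Take $n\geq\max\{r2^d,\,q+2,\,n(q)\}$, where $n(q)$ comes from
Lemma~\ref{localize}. All cubes in this proof have dimension $d$. Suppose
that $c$ and $c'$ are $\mu$-related at every vertex and have their values
in a single $\nu$-class. We then write
\[
\Sigma(c,c')=\sum_v(-1)^{|v|}\bigl(c(v)-c'(v)\bigr).
\]

\begin{clm}\label{basic}
Let $E$ be a cube congruence on a subalgebra of $\m S$, all of whose edges
lie in $\nu$.
\begin{enumerate}
\item If $e,e'\in E$ can be glued modulo $\mu$, then $e$ can be glued to
some $e''\in E$ that is $\mu$-related to $e'$. Hence the image of $E$
modulo $\mu$ is a cube congruence.
\item If $E$ is flat and $e,e'\in E$ are $\mu$-related, then
$\Sigma(e,e')=0$.
\end{enumerate}
\end{clm}

\begin{clmproof}
For (1), if the gluing is in direction $i$, take
$e''=p(e^{i:=1},e'^{\,i:=0},e')$.

For (2), let $z$ be a constant cube whose value is an entry of $e$, and
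put $g=p(e,e',z)\in E$. By (ii), $\Sigma(g,z)=\Sigma(e,e')$. Replace $g$
by $p(g,g^{i:=0},z)$ for $i=1,\ldots,d$ in turn. Each replacement takes
the difference in direction $i$. The final cube lies in $E$, agrees with
$z$ off the top vertex, and differs from $z$ at the top vertex by
$\pm\Sigma(e,e')$. By flatness this difference is $0$.
\end{clmproof}

The second claim carries Lemma~\ref{vanish} from $\V$ over to $\m S$.

\begin{clm}\label{transfer}
Let $\m S'\leq\m S$ be a union of $\mu$-classes. Let
$\theta_1,\ldots,\theta_d$ be congruences of $\m S'$ lying between the
restrictions of $\mu$ and $\nu$, whose images in $\m S'/\mu$ form a
sparse family. If $c,c'\in\Delta(\bar\theta)$ are $\mu$-related, then
$\Sigma(c,c')=0$.
\end{clm}

\begin{clmproof}
Since $[\nu,\mu]=0$, the family $\bar\theta$ is sparse in $\m S'$. Call a
subalgebra $\m L\leq\m S'$ {\bf local} if it is $n$-generated. It is then
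a finite member of $\V$, and $\bar\theta$ restricts to a sparse family on
it. By Lemmas~\ref{vanish} and~\ref{lowdegree}, the cube congruence
\[
E(\m L):=E_t(\bar\theta|_L)
\]
is flat. Moreover $E(\m L)\subseteq E(\m L')$ when $\m L\leq\m L'$.

Let $K=\Delta(\theta_1/\mu,\ldots,\theta_d/\mu)$, a cube congruence on
$\m S'/\mu\in\V$. By Lemmas~\ref{vanish} and~\ref{closure}, $K|_U$ is
flat whenever $|U|\geq t$. The members of $K$ with values in the image of
$\m L$ form a cube congruence on that image. By Lemma~\ref{generate}, it
is generated by cubes that depend on at most $t$ directions. Each of
these lifts to a generator of $E(\m L)$. By Claim~\ref{basic}\,(1), every
member of $K$ with values in the image of $\m L$ lifts to $E(\m L)$.

Now let $c$ be any cube over $\m S'$ with $c/\mu\in K$. Choose a local
$\m L$ containing its entries and a cube $e\in E(\m L)$ that is
$\mu$-related to $c$. Put
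\[
\tau(c)=\Sigma(c,e).
\]
By Claim~\ref{basic}\,(2), this does not depend on $e$. It does not
depend on $\m L$ either, because we may choose $e$ over the subalgebra
generated by the entries of $c$.

The entries of any $r$ cubes lie in a single local subalgebra, so we may
use the same $\m L$ for all of them. For a basic operation $f$, fact
(iii) now gives
\[
\tau(f(c_1,c_2,\ldots))=\sum_i f_i(\tau(c_i)).
\]
If $c$ is obtained by gluing $c_1$ and $c_2$, then by
Claim~\ref{basic}\,(1) we may choose $e_1$ and $e_2$ so that they can be
glued. This gives $\tau(c)=\tau(c_1)+\tau(c_2)$. Finally, $\tau(c)=0$
when $c$ is a line, since we may take $e=c$. Therefore $\tau$ vanishes on
$\Delta(\bar\theta)$.

For $c,c'$ as in the claim, use the same $\m L$ and the same $e$. We get
$\Sigma(c,c')=\tau(c)-\tau(c')=0$.
\end{clmproof}

Let $f\approx g$ be an identity in $N$ variables that holds in $\m S/\mu$
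and in all $n$-generated subalgebras of $\m S$. For $x\in S^N$ put
$D(x)=f(x)-g(x)$. We must show that $D$ is identically zero.

First, $D(x)$ depends only on $x/\mu$. Indeed, suppose that $x$ and $y$
differ in one entry only, and are $\mu$-related there. By (iii),
$D(x)-D(y)$ is unchanged when the other entries are replaced by the
representatives of their $\nu$-classes. After this replacement both
tuples lie in a $(q+2)$-generated subalgebra, where $D$ vanishes. So we
may regard $D$ as a function on $(S/\mu)^N$.

Suppose that $D$ is not identically zero. Choose a surjection
$h\colon\m C\to\m S/\mu$, where $\m C$ is a finite subalgebra of a power
of $\m A$, and let $\kappa=h^{-1}(\nu/\mu)$. Let $\Psi$ be the
restriction of $D\circ h$ to a $\kappa^N$-class on which it is not
identically zero.

We check that $\Psi$ is tame. Let $\bar\theta$ be a sparse family of $d$
congruences, contained in $\kappa$, on a subalgebra $\m C'\leq\m C$. Let
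$\m S'$ and $\theta_i'$ be the preimages in $\m S$ of $h(\m C')$ and
$h(\theta_i)$. If $x\in\Delta(\bar\theta)^N$, then by
Claim~\ref{basic}\,(1) the tuple $h(x)$ lifts to some
$y\in\Delta(\bar\theta')^N$. The cubes $f(y)$ and $g(y)$ lie in
$\Delta(\bar\theta')$ and are $\mu$-related. By Claim~\ref{transfer},
$\partial\Psi(x)=\Sigma(f(y),g(y))=0$.

By Lemma~\ref{localize}, $\Psi$ is nonzero at a tuple from an
$n$-generated subalgebra of $\m C$. Map the generators to $\m S/\mu$ and
lift them to $\m S$. We obtain an $n$-generated subalgebra of $\m S$ on
which $D$ is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
Take $n\geq q$ as in Theorem~\ref{extension}. Suppose that some member of
$\V\setminus\mathcal U$ has all of its $n$-generated subalgebras in
$\mathcal U$. By local finiteness there is a finite such algebra. Let
$\m S$ be one of least size. Then $\m S$ is subdirectly irreducible, with
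monolith $\mu$ say, and $\m S/\mu\in\mathcal U$. By Lemma~\ref{pigeon},
$(0:\mu)$ has at most $q$ classes.

If $\mu$ is nonabelian, then $(0:\mu)=0$, so $|S|\leq n$ and
$\m S\in\mathcal U$. If $\mu$ is abelian, then $\m S$ satisfies every
identity of $\mathcal U$ by Theorem~\ref{extension}. Both cases are
contradictory. The last sentence of the theorem follows because the
$n$-generated free algebra of $\V$ is finite.
\end{proof}

It remains to bound the index of $(0:\mu)$ for algebras in $\V^{(n)}$.
This is the only place where local centrality is used. The argument
follows the pattern of the chief centralizer laws of \cite{KN} and of the
corresponding step in \cite{McK}.

\begin{lm}\label{index}
Suppose that $\V$ has local centrality and that $n$ is sufficiently
large. If $\m S\in\V^{(n)}$ is subdirectly irreducible with monolith
$\mu$, then $(0:\mu)$ has at most $q$ classes.
\end{lm}

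\begin{proof}
Let $k$ be as in Definition~\ref{df:local}, put $w=q(q+1)/2$, and take
$n\geq\max\{3r+k+2,\;q+3+kw\}$. For $a,b\in S^2$ write $a\perp b$ if
$[\Cg(a),\Cg(b)]=0$ in every subalgebra generated by the entries of $a$
and $b$ and at most $k$ further elements. This relation is symmetric. By
local centrality, $a\perp b$ implies that $[\Cg(a),\Cg(b)]=0$ in every
$n$-generated subalgebra containing these entries.

\begin{clm}\label{perp}
If $b\in\mu$ is a nontrivial pair and $a\perp b$, then $a\in(0:\mu)$.
\end{clm}

\begin{clmproof}
For any pair $b'$, the set $\{a':a'\perp b'\}$ is a congruence of $\m S$.
Indeed, each instance of transitivity or compatibility can be tested in a
subalgebra with at most $2r+k+2$ generators, and there it holds because
the centralizer of $\Cg(b')$ is a congruence.

We may assume that $a$ is nontrivial, so that
$\alpha:=\Cg(a)\geq\mu=\Cg(b)$. Using the previous paragraph twice, we
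get $a'\perp b'$ for all $a'\in\alpha$ and $b'\in\mu$. By additivity, the
restrictions of $\alpha$ and $\mu$ centralize each other in every
$n$-generated subalgebra. Each instance of \eqref{gumm} involves at most
$3r$ elements, so $[\alpha,\mu]=0$.
\end{clmproof}

Suppose that $x_0,\ldots,x_q$ are pairwise incongruent modulo $(0:\mu)$.
List the pairs $(x_i,x_j)$ with $i<j$ as $a_1,\ldots,a_w$, and choose a
nontrivial pair $b_w\in\mu$. Given a nontrivial $b_i\in\mu$,
Claim~\ref{perp} shows that $a_i\not\perp b_i$. So there is a nontrivial
pair $b_{i-1}\in[\Cg(a_i),\Cg(b_i)]$, computed in a subalgebra generated
by the entries of $a_i$ and $b_i$ and $k$ further elements. Again
$b_{i-1}\in\mu$.

The $x_i$, the entries of $b_w$, and the $kw$ further elements generate a
finite member of $\V$. In this algebra the nontrivial pair $b_0$ lies in
$\langle\Cg(a_1),\ldots,\Cg(a_w)\rangle(1)$. This contradicts
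Lemma~\ref{pigeon}.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $n\geq q$ large enough for Theorem~\ref{extension} and
Lemma~\ref{index}. We show that $\V^{(n)}=\V$.

If not, some finitely generated $\m F\in\V^{(n)}$ lies outside $\V$. Let
$\gamma\neq0$ be its least congruence with quotient in $\V$. Since
$\m F/\gamma$ is finite and the type is finite, $\gamma$ is finitely
generated. So there is a congruence $\delta$ maximal for
$\delta\not\geq\gamma$. The algebra $\m S=\m F/\delta$ is subdirectly
irreducible, with monolith $\mu=(\gamma\vee\delta)/\delta$. It does not
belong to $\V$, while $\m S/\mu$ is a finite member of $\V$. By
Lemma~\ref{index}, $(0:\mu)$ has at most $q$ classes.

If $\mu$ is nonabelian, then $|S|\leq q\leq n$, so $\m S\in\V$. If $\mu$
is abelian, then $\m S$ satisfies every identity of $\V$ by
Theorem~\ref{extension}. Either way we have a contradiction. Hence
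$\V=\V^{(n)}$, and $\V$ is finitely based.
\end{proof}

\end{document}
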